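# Local View Capacity of Tree and Chain Interference Networks

Claude

*Autonomous unpublished manuscript*

*Abstract*—A transmitter with $h$-local view knows the connectivity of the network, but only the channel gains within $h$ hops. The normalized sum-capacity $\alpha^*(h)$ is the largest fraction of the global-view sum-capacity that such transmitters can guarantee. Aggarwal, Avestimehr and Sabharwal computed it for a list of networks with $h\le2$, mostly by maximal independent graph (MIG) scheduling. We determine $\alpha^*(2)$ for every tree network in which two-way interference occurs only at leaves, and show that MIG scheduling is optimal on every tree with one-way interference. This proves their conjecture that $\alpha^*(2)=4/5$ for two three-user networks. For one of these we also find $\alpha^*(3)=4/5$, which disproves their three-hop conjecture. For the $K$-user chain and cyclic chain we settle every number of hops: $\alpha^*(h)=h/(h+1)$ if $K>h$, and $\alpha^*(h)=1$ otherwise. All results hold in both the linear deterministic and the Gaussian model.

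## I. INTRODUCTION

### A. Overview

The channel gains of a large wireless network change faster than they can be distributed. Each transmitter must therefore choose its code from what it knows about its neighborhood, and neighbors know different things.

Aggarwal, Avestimehr and Sabharwal [1] measured the resulting loss by the normalized sum-capacity $\alpha^*(h)$. They introduced MIG scheduling, which time-shares between sub-networks that lose nothing under $h$-local view. Their main two-hop results [1, Theorems 6 and 7] show that it is optimal for five families of networks and for twelve of the sixteen three-user networks. For the other four, their results give $2/3\le\alpha^*(2)\le4/5$. Beyond two hops, they give some networks with $\alpha^*(3)=1$. We extend these results in both the topology and the number of hops.

### B. Main Contributions

1) *Trees.* Theorem 1 gives $\alpha^*(2)$ in closed form for every tree whose two-way edges end at leaves. The two-user, chain, one-to-many and many-to-one cases of [1, Theorem 6] are special cases. Without two-way edges, MIG scheduling is optimal on every tree. With them, it can be strictly suboptimal.

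2) *The two conjectures of [1].* Corollary 1 proves the conjectured value $\alpha^*(2)=4/5$ for networks (g) and (k) of [1, Fig. 7]. It also disproves the conjecture that $\alpha^*(3)=1$ for all three-user networks.

3) *Every number of hops.* Theorem 2 gives $\alpha^*(h)$ for all chains, all cyclic chains and all $h$. For $K>3$, the values in [1] cover $h\le2$ for the chain and $h=1$ for the cyclic chain.

The main tool is an outer bound that describes an arbitrary code by how much information it places at each signal level. We compare local strategies directly with this description. Section VI lists the cases that remain open.

### C. Related Work

Local views were introduced through message passing in [2], which treats the Z-network, the three-user chain and symmetric longer chains. Later work obtains lower bounds by scheduling sub-networks of small diameter [3], [4], or studies multi-hop networks with 1-local view [5]. On a chain, scheduling pieces in which every transmitter has global view gives $r/(r+1)$ with $r=\lceil h/2\rceil$. For large $h$ this is about twice the optimal loss.

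We use several known ideas. Level-by-level bounds and lattice alignment at one receiver come from Bresler, Parekh and Tse [7]. Our Gaussian outer bound uses the I-MMSE relation [8], which was applied to interference channels in, for example, [9]. The chain code is a Han–Kobayashi code [10] with the power split of [11]. With global view, chains were studied in [12], whose recursion is close to our forward pass, and cyclic chains in [13]. Averaging over periodic deletions is the shifting technique of [14]. Our converses extend examples from [1].

Section II gives the model and Section III the two general bounds. Section IV treats trees, Section V treats chains, and Section VI concludes.

## II. PROBLEM FORMULATION

### A. Network Model

There are $K\ge2$ users, and user $i$ has transmitter $\mathsf T_i$ and receiver $\mathsf D_i$. Every direct link is present. For $i\ne j$ we write $i\to j$ if the link from $\mathsf T_i$ to $\mathsf D_j$ is present. A *state* assigns a gain, possibly zero, to each link.

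In the linear deterministic model [6], the gains are integers $n_{ij}\ge0$. The top $n_{ij}$ bits of $X_i$ arrive on the lowest $n_{ij}$ levels of $\mathsf D_j$, where signals add modulo two.

In the Gaussian model, $Y_j=\sum_i g_{ij}X_i+Z_j$, with complex gains, unit input power and $Z_j\sim\mathcal{CN}(0,1)$. Here we put $n_{ij}=\max\{0,\log|g_{ij}|^2\}$. When we construct a state, "gain $n$" means $g_{ij}=2^{n/2}$ and "gain zero" means $g_{ij}=0$.

Logarithms are binary, $a_i=n_{ii}$, and $n_{ij}=0$ for absent links.

The *conflict graph* joins $i$ and $j$ if $i\to j$ or $j\to i$. The edge is *two-way* if both hold, and *one-way* otherwise. The *chain* has cross links $i\to i+1$ for $i<K$. The *cyclic chain* also has $K\to1$.

### B. Local View and Normalized Sum-Capacity

The hop distance from a node to a link is one plus the distance to its nearer endpoint, in the bipartite graph of all links. With $h$-local view, every node knows the connectivity, transmitters know the gains within $h$ hops, and receivers know those within $h+1$ hops. A receiver thus knows the view of every adjacent transmitter. For $h=2$, a transmitter knows exactly the gains entering the receivers that it reaches.

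A strategy selects each rate $R_i$, encoder and decoder from the view of the corresponding node. Its error probabilities must vanish in every state. Let $C_{\rm sum}$ be the sum-capacity of the state with global view. Then $\alpha^*(h)$ is the supremum of those $\alpha$ for which some strategy satisfies
$$\sum_iR_i\ge\alpha C_{\rm sum}-O(1)$$
in all states. Throughout, $O(1)$ is independent of the gains.

A set of users is *independent* if the network it induces has $\alpha^*(h)=1$. A MIG schedule time-shares between independent sets. Its normalized sum-rate is the smallest fraction of time given to a user [1, Theorem 1].

### C. A Warmup Example

Consider $1\leftrightarrow2\to3$ in the deterministic model, with $n_{11}=n_{12}=n_{21}=1$ and $n_{22}=n_{23}=2$. The only level of user 1 collides with one level of user 2 at $\mathsf D_1$ and with the other at $\mathsf D_2$.

If $n_{33}=0$, the best sum-rate is 2 when user 1 is silent and 1 when it sends at full rate. If $n_{33}=2$, the two values are 2 and 3. Since $\mathsf T_1$ cannot distinguish these states, suppose it sends for a fraction $x$ of the time. The two ratios are $(2-x)/2$ and $(2+x)/3$, and both equal $4/5$ at $x=2/5$. Section IV identifies the levels that user 1 should silence in a general state, and shows that no state is worse than these.

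## III. BOUNDS BY SIGNAL LEVELS

We measure a transmitted signal by *depth* below its top, and a received signal by *height* above the noise. Depth $z$ of $\mathsf T_i$ arrives at $\mathsf D_j$ at height $n_{ij}-z$. We write $|A|$ for Lebesgue measure and $|f|=\int f$.

### A. Outer Bound

**Definition 1.** *A profile is a tuple of measurable functions $f_i:\mathbb R\to[0,1]$, with $f_i=0$ outside $[0,a_i]$. It is feasible if, for every $j$ and every $t\ge0$,*
$$\int_0^t\Big[f_j(a_j-y)+\max_{i\to j}f_i(n_{ij}-y)\Big]dy\le t. \tag{1}$$
*An empty maximum is zero.*

**Lemma 1** (Outer Bound). *In either model, if $(R_i)$ is achievable in a state, then some feasible profile satisfies $R_i\le|f_i|+1$ for all $i$.*

The proof is in Appendix A. To achieve a normalized sum-rate $\alpha$, it therefore suffices to achieve $\alpha\sum_i|f_i|-O(1)$ for every feasible $f$. Taking $t=n_{ij}$ in (1) also gives
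$$R_i+R_j\le n_{ij}+2\qquad\text{if } i\to j\text{ and }a_i,a_j\le n_{ij}. \tag{2}$$

### B. Inner Bound

We use two kinds of signals, each with a random codebook of i.i.d. symbols.

A *layer at depth $z\ge0$* has a *nominal rate* $r\ge0$ of our choice. In the deterministic model, $z$ is an integer and a symbol consists of $z$ zeros followed by uniform bits. In the Gaussian model, a symbol is uniform on the disc of radius $2^{-z/2}/K$. The height at $\mathsf D_j$ of a layer sent by $\mathsf T_i$ is $n_{ij}-z$.

A *digit signal on $A\subseteq[0,a_i]$*, where $A$ is a union of at most two intervals, has nominal rate $|A|$. It occupies the heights $n_{ij}-A$ at $\mathsf D_j$. In the deterministic model, $A$ has integer endpoints and a symbol has uniform bits on $A$ and zeros elsewhere.

In the Gaussian model, a digit signal is aligned to a *reference receiver*. Let $g$ be the gain to that receiver, replaced by 1 if its modulus is below 1, and let $u=\log|g|^2$. A symbol is
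$$\frac1{2g}\sum_{\ell\in\mathbb Z:\ [u-2\ell-2,\,u-2\ell]\subseteq A}2^\ell\xi_\ell,$$
where the $\xi_\ell$ are independent and uniform on $\{0,1\}+\sqrt{-1}\,\{0,1\}$. It has modulus at most 1 and entropy at least $|A|-O(1)$.

**Lemma 2** (Inner Bound). *Let each transmitter choose, from its view, either one digit signal or a sum of at most $K$ layers. Suppose that the following hold at each receiver in every state.*

1) *Its own layers of positive nominal rate have positive height.*
2) *If its own signal is a digit signal, it hears no other digit signal. Otherwise it is the reference of every digit signal that it hears.*
3) *Let $U$ be the set of heights occupied by digit signals, and let $t_s$ and $r_s$ be the heights and nominal rates of all layers that it hears. Whenever $t_s>0$,*
$$\sum_{s':\,0<t_{s'}\le t_s}r_{s'}\le\big|[0,t_s]\setminus U\big|. \tag{3}$$

*Then there is a strategy in which every user achieves its total nominal rate minus $O(1)$.*

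The proof is in Appendix B.

## IV. 2-LOCAL VIEW: TREES

Suppose that the conflict graph is a tree. Let user $v$ have $\mathrm{in}(v)$ incoming one-way edges and $\mathrm{tw}(v)$ two-way edges. Put
$$k=\max_v\min\{\mathrm{in}(v),\deg(v)-1\},\qquad m=\max_v\min\{\mathrm{tw}(v),\deg(v)-1\}.$$

**Theorem 1** (2-Local View Capacity of Trees). *Suppose that the conflict graph is a tree and that every two-way edge has an endpoint of degree one. In both models,*
$$\alpha^*(2)=\begin{cases}\dfrac{k+1}{2k+1},&k\ge1,\\[2mm]\dfrac{2m+2}{3m+2},&k=0.\end{cases}$$
*If there are no two-way edges, MIG scheduling achieves $\alpha^*(2)$. If $k=0$ and $m\ge1$, it is strictly suboptimal.*

If $k=0$, every one-way edge points to a leaf. Every edge then has a leaf endpoint, so the tree is a star whose center reaches all receivers. We treat these stars first, since they are also the building blocks for $k\ge1$.

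### A. Two Strategies for a Star

**Lemma 3** (Stars). *Consider a star with center $0$ and leaves $1,\dots,d$, where $0\to i$ for every leaf. Let $m=\min\{\mathrm{tw}(0),d-1\}$. There are two 2-local strategies, with nominal sum-rates $\Gamma_F$ and $\Gamma_B$, such that for every state and every feasible profile, with $S=\sum_{i=0}^d|f_i|$,*
$$S-\Gamma_F\le\sum_{i\to0}(a_i-|f_i|), \tag{4}$$
$$2m(S-\Gamma_F)+(m+2)(S-\Gamma_B)\le mS. \tag{5}$$

*Proof:* Write $b=a_0$, $u_i=n_{i0}$, $v_i=n_{0i}$ and $v_0=b$. Put $p_i=v_i-a_i$ and $q_i=b-u_i$. Depth $z$ of leaf $i$ collides with depth $z+p_i$ of the center at $\mathsf D_i$, and with depth $z+q_i$ of the center at $\mathsf D_0$. Define the interval
$$W_i=\{z\in[0,a_i]:\ 0\le z+p_i\le v_i\le z+q_i\le b\}.$$
It is null if $u_i=0$. If it is not null, then $0<v_i<b$.

*The leaves.* Leaf $i$ sends a digit signal on a set $A_i$, with reference $\mathsf D_0$. In the *full* strategy, $A_i=[0,a_i]$. In the *back-off* strategy, $A_i=[0,a_i]\setminus W_i$. A two-way leaf sees $a_i,b,u_i,v_i$, and the other leaves need only $a_i$. Both choices are therefore 2-local.

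*The center.* The center sees the whole state. Define the loads
$$\lambda_i(x)=\mathbf 1_{A_i}(x-p_i)\quad(i\ge1),\qquad\lambda_0(x)=\max_{i\ge1}\mathbf 1_{A_i}(x-q_i).$$
Define $\lambda_j^f$ in the same way, with $f_i$ in place of $\mathbf 1_{A_i}$. Feasibility of $f$ gives
$$\int_x^{v_j}f_0\le\int_x^{v_j}(1-\lambda_j^f),\qquad0\le j\le d,\quad0\le x\le v_j. \tag{6}$$
Put $\kappa_j(x)=\int_x^{v_j}(1-\lambda_j)$ and $\bar v_j=\min\{v_j,b\}$.

A *cover* of $x\in[0,b]$ is a possibly empty list of indices $j_1,\dots,j_r\in\{0,\dots,d\}$ such that the points $x_0=0$ and $x_\ell=\bar v_{j_\ell}$ increase strictly and $x_r\ge x$. Its cost is $\sum_\ell\kappa_{j_\ell}(x_{\ell-1})$. Let $M(x)$ be the least cost of a cover of $x$. Then $M(0)=0$, $M$ is nondecreasing, and
$$M(\bar v_j)\le M(x)+\kappa_j(x)\qquad(0\le x<\bar v_j). \tag{7}$$
Indeed, a cheapest cover of $x$ either already covers $\bar v_j$, or can be extended by $j$ at cost at most $\kappa_j(x)$.

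Let $0=z_0<z_1<\dots$ be the distinct numbers among $0,\bar v_0,\dots,\bar v_d$. For each consecutive pair, the center sends a layer at depth $z_{\ell-1}$ with nominal rate $M(z_\ell)-M(z_{\ell-1})$. Condition (3) at $\mathsf D_j$ is exactly (7). By Lemma 2, the nominal sum-rate
$$\Gamma=M(b)+\sum_{i\ge1}|A_i|$$
is achieved up to $O(1)$.

*Comparison with $f$.* Fix a cheapest cover of $b$. Put $E_{j_\ell}=(x_{\ell-1},v_{j_\ell}]$, and $E_j=\emptyset$ for indices not in the cover. These intervals are disjoint and their union contains $(0,b]$.

Partition $E_0$ into measurable sets $E_{01},\dots,E_{0d}$ so that $\lambda_0(x)=\mathbf 1_{A_i}(x-q_i)$ on $E_{0i}$. Points where $\lambda_0=0$ may be assigned to any leaf. For $z\in[0,a_i]$ let
$$\chi_i(z)=\mathbf 1_{E_i}(z+p_i)+\mathbf 1_{E_{0i}}(z+q_i).$$
The definition of $M(b)$, and (6) summed over the cover, give
$$M(b)=\sum_j|E_j|-\sum_{i\ge1}\int\chi_i\mathbf 1_{A_i},\qquad|f_0|\le\sum_j|E_j|-\sum_{i\ge1}\int\chi_if_i.$$
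Consequently,
$$S-\Gamma\le\sum_{i\ge1}\int_0^{a_i}(\chi_i-1)(\mathbf 1_{A_i}-f_i),\qquad\Gamma\ge b+\sum_{i\ge1}\int_{A_i}(1-\chi_i). \tag{8}$$

If $\chi_i(z)=2$, then both $i$ and $0$ are in the cover, and $0$ is last. Hence $E_i\subseteq(0,v_i]$ and $E_0\subseteq(v_i,b]$, so $z\in W_i$. It follows that, in both strategies, the first integrand in (8) is nonpositive outside $W_i$.

*The full strategy.* By (8), $S-\Gamma_F\le\sum_i\int_{W_i}(1-f_i)$, which proves (4). Let $\Delta=\sum_{i\ge1}(a_i-|f_i|)$. Then $S-\Gamma_F\le\Delta$. Since $\Gamma_F\ge\sum_{i\ge1}a_i$, also $S-\Gamma_F\le|f_0|-\Delta$. Adding these gives $2(S-\Gamma_F)\le|f_0|$.

Put $s=\max_i\int_{W_i}f_i$. If $s>0$, take a maximizing leaf $i$ and apply (6) with $(j,x)=(i,0)$ and with $(j,x)=(0,v_i)$. The sum of the two bounds is $|f_0|\le b-2s$, which also holds when $s=0$. Thus
$$2(S-\Gamma_F)\le b-2s. \tag{9}$$

*The back-off strategy.* Here $\chi_i\le1$ on $A_i$, so (8) gives
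$$\Gamma_B\ge b,\qquad S-\Gamma_B\le\sum_{i\ge1}\int_{W_i}(1-\chi_i)f_i. \tag{10}$$
Each term of the sum is at most $s$. We claim that, for a suitable partition of $E_0$, at most $m$ terms are positive.

This is clear if some $W_i$ is null. Otherwise all leaves are two-way and $m=d-1$, so it suffices to find one leaf with $\chi_i\ge1$ almost everywhere on $W_i$. There are two cases.

1) The cover starts with a leaf $i$. Then $E_i=(0,v_i]$, and this leaf works.
2) The cover consists of $0$ alone, so $E_0=(0,b]$. For each leaf $j$, the right endpoint of $W_j$ is $\min\{a_j,u_j\}$. Hence every point of $(A_j+q_j)\cap E_0$ is smaller than $\min W_j+q_j$. Choose $i$ maximizing $\min W_i+q_i$. Then $\lambda_0=0$ on $W_i+q_i$, and we assign this interval to $E_{0i}$.

Therefore $S-\Gamma_B\le ms$. Together with (9) and $S-\Gamma_B\le S-b$, this gives
$$2m(S-\Gamma_F)+2(S-\Gamma_B)+m(S-\Gamma_B)\le m(b-2s)+2ms+m(S-b)=mS,$$
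which is (5). ∎

### B. Achievability in Theorem 1

*Case $k=0$.* Use the full strategy for a fraction $2m/(3m+2)$ of the time, and the back-off strategy otherwise. By (5), the nominal sum-rate is at least $\frac{2m+2}{3m+2}S$. Without two-way edges we have $m=0$, and the whole network is independent.

*Case $k\ge1$.* Orient each two-way edge toward its leaf. At each user, divide the incident edges into classes. Each incoming edge forms its own class, and all outgoing edges together form one class. Every user has at most $k+1$ classes.

We use $2k+1$ time-slots. We give each user $v$ a set $B_v$ of $k$ slots in which it is silent, and we label each edge with a slot. Root the tree and choose the set of the root arbitrarily. Once $B_v$ is known, give the classes at $v$ distinct labels outside $B_v$, keeping the label already given to the edge from its parent. For a child $w$ joined by an edge with label $\sigma$, let $B_w$ be the complement of $B_v\cup\{\sigma\}$. Then $|B_w|=k$ and $\sigma\notin B_w$, so the construction continues.

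Every user is active in $k+1$ slots. Two neighbors are both active only in the slot that labels their edge. In any slot, an active user therefore has no active edge, or one active incoming edge, or just its outgoing edges active. The active components are thus isolated users and stars of the kind in Lemma 3. Isolated users send at nominal rate $a_i$, and stars use the full strategy.

Let $f$ be feasible for the whole network. Its restriction to each star is feasible. By (4), the nominal sum-rate in a slot is at least the sum of $|f_i|$ over the active users, less $a_i-|f_i|$ for each two-way leaf that belongs to a star.

A two-way leaf belongs to a star in one slot and is isolated in $k\ge1$ slots. In each of the latter it exceeds $|f_i|$ by $a_i-|f_i|$, which repays the loss. The total over all slots is at least $(k+1)\sum_i|f_i|$, as required. Without two-way edges, (4) shows that each star is independent, so this is a MIG schedule.

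### C. Converse in Theorem 1

Suppose that $\alpha$ is achievable, and let $n$ be a large integer. Unspecified gains are zero. A user is *on* if its direct gain is nonzero. Lower bounds on $C_{\rm sum}$ come from scheduling non-interfering users.

*Case $k\ge1$.* Choose a user $v$, a set $I$ of $k$ neighbors with one-way edges into $v$, and another neighbor $j$. Give gain $n$ to the links from $I$ to $v$ and to one cross link between $v$ and $j$. Users that are on have direct gain $n$.

If only $v$ is on, then $R_v\ge\alpha n-O(1)$. Now turn on one user $i\in I$. Since $\mathsf T_v$ does not see $a_i$, its rate is unchanged, and (2) gives $R_i\le(1-\alpha)n+O(1)$.

Finally, turn on all of $I\cup\{v,j\}$. No user in $I$ sees the direct gain of another neighbor of $v$, so all these bounds on $R_i$ persist. Also $R_v+R_j\le n+2$ and $C_{\rm sum}\ge(k+1)n$. Letting $n\to\infty$ gives $\alpha(k+1)\le k(1-\alpha)+1$, that is, $\alpha\le(k+1)/(2k+1)$.

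*Case $k=0$.* We may assume $m\ge1$. Choose a set $I$ of $m$ two-way leaves and another leaf $j$. Set $a_0=n_{0j}=2n$, and $n_{i0}=n_{0i}=n$ for $i\in I$.

First let $a_i=n$ for just one $i\in I$. Adding (1) at $\mathsf D_0$ and at $\mathsf D_i$, both with $t=n$, gives $R_0+2R_i\le2n+3$. Since $C_{\rm sum}\ge2n$, we also have $R_0+R_i\ge2\alpha n-O(1)$. Hence $R_i\le2(1-\alpha)n+O(1)$.

Next let $a_i=n$ for all $i\in I$, and let $a_j=2n$. The bounds on $R_i$ persist, $R_0+R_j\le2n+2$, and $C_{\rm sum}\ge(m+2)n$. Thus $\alpha(m+2)\le2m(1-\alpha)+2$, that is, $\alpha\le(2m+2)/(3m+2)$.

This bound also shows that an independent set containing the center contains at most one user of $I\cup\{j\}$. A MIG schedule that gives every user a share at least $\alpha$ therefore satisfies $(m+1)\alpha\le(m+1)(1-\alpha)+\alpha$. So it achieves at most $(m+1)/(2m+1)$, which is less than $(2m+2)/(3m+2)$. This completes the proof of Theorem 1. ∎

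### D. Three-User Networks

**Corollary 1** (The Conjectures of [1]). *In both models, the networks $1\leftrightarrow2\to3$ and $1\leftrightarrow2\leftrightarrow3$, which are (g) and (k) in [1], have $\alpha^*(2)=4/5$. MIG scheduling achieves at most $2/3$ on them with 2-local view. The first network also has $\alpha^*(3)=4/5$.*

*Proof:* Both networks have $k=0$ and $m=1$, which gives the two-hop statements. For the first network, the converse uses two states that differ only in $n_{33}$, and needs only that $\mathsf T_1$ cannot distinguish them. That link is four hops from $\mathsf T_1$. Hence $4/5=\alpha^*(2)\le\alpha^*(3)\le4/5$. ∎

The two states are those of the two-hop bound in [1, Appendix A]. What is new in the three-hop statement is that this bound persists and is attained.

The hypothesis on two-way edges cannot be dropped from Theorem 1. The network $3\leftarrow1\leftrightarrow2\to4$ has $k=0$ and $m=1$, but $\alpha^*(2)\le3/4$. To see this, set $n_{12}=n_{13}=n_{24}=n$, with direct gain $n$ for users that are on. With $\{1,2,3\}$ on, (2) forces $R_2\ge(2\alpha-1)n-O(1)$. With $\{1,2,4\}$ on, it forces the same bound on $R_1$. Both bounds persist with only $\{1,2\}$ on, where $R_1+R_2\le n+2$.

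## V. BEYOND 2-LOCAL VIEW: CHAINS

**Theorem 2** ($h$-Local View Capacity of Chains). *For the $K$-user chain or cyclic chain, in both models and for every $h\ge1$,*
$$\alpha^*(h)=\begin{cases}1,&K\le h,\\[1mm]\dfrac h{h+1},&K>h.\end{cases}$$
*MIG scheduling is always optimal for the chain. For the cyclic chain with $K>h$, it is optimal if and only if $h+1$ divides $K$.*

Write $u_i=n_{i,i+1}$. Counting hops, $\mathsf T_i$ sees exactly the gains
$$a_j\ \text{ with }-\Big\lfloor\frac{h-1}2\Big\rfloor\le j-i\le\Big\lfloor\frac h2\Big\rfloor,\qquad u_j\ \text{ with }-\Big\lfloor\frac h2\Big\rfloor\le j-i\le\Big\lfloor\frac{h-1}2\Big\rfloor. \tag{11}$$
Indices are taken modulo $K$ in the cyclic case. In particular, a cyclic chain with $K\le h$ has global view. Put $\rho=\lceil h/2\rceil$, so that $\mathsf T_\rho$ sees the direct gains $a_1,\dots,a_h$.

### A. Rate Splitting

Let $w_i=(a_i-u_i)^+$. For $0\le c\le u_{i-1}$ define
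$$P_i(c)=\min\{w_i,\ \max(u_{i-1},w_i)-c\},\qquad Q_i(c)=\min\{a_i,\ \max(u_{i-1},a_i)-c\}.$$
These functions are concave, nonincreasing and 1-Lipschitz, and $0\le P_i\le Q_i\le P_i+u_i$. Call $(R_i,c_i)_i$ *admissible* if, for all $i$,
$$0\le c_i\le\min\{R_i,u_i\},\qquad R_i-c_i\le P_i(c_{i-1}),\qquad R_i\le Q_i(c_{i-1}). \tag{12}$$
Admissible tuples form a convex set.

A feasible profile gives an admissible tuple with $R_i=|f_i|$ and $c_i=\int_0^{u_i}f_i$. This follows from $0\le f_i\le1$ and from (1) at $t=\max(u_{i-1},w_i)$ and $t=\max(u_{i-1},a_i)$.

Conversely, given an admissible tuple, let $\mathsf T_i$ send a layer of nominal rate $c_i$ at depth $0$ and a layer of nominal rate $R_i-c_i$ at depth $u_i$. The only layers that can have positive height at $\mathsf D_i$ have heights $a_i$, $w_i$ and $u_{i-1}$. By (12), any set of them has total nominal rate at most its largest height. So Lemma 2 applies whenever each $(R_i,c_i)$ is computed from the view of $\mathsf T_i$.

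### B. A Block of $h$ Users

**Lemma 4** (Local Optimum on a Block). *Label $h$ consecutive users $1,\dots,h$. Each can compute a pair $(R_i^*,c_i^*)$ from its $h$-local view so that the following hold. The pairs satisfy (12) when users $0$ and $h+1$ are silent, and $\sum_{i=1}^hR_i^*\ge\sum_{i=1}^hR_i$ for every admissible tuple.*

*Proof:* We use a forward pass and a backward pass that meet at user $\rho$.

For the forward pass, put $c_0^*=0$ and, for $1\le i<\rho$,
$$R_i^*=Q_i(c_{i-1}^*),\qquad c_i^*=Q_i(c_{i-1}^*)-P_i(c_{i-1}^*).$$

For the backward pass, put $\theta_{h+1}=u_h$. For $i=h,\dots,\rho$ define
$$G_i(c)=\min\{Q_i(c),\ P_i(c)+\theta_{i+1}\}.$$
This is the minimum of a constant and a function of slope $-1$. Let $\theta_i$ be the largest $c\in[0,u_{i-1}]$ with $G_i(c)=G_i(0)$. Then $G_i(c)=G_i(0)-(c-\theta_i)^+$. Set
$$R_\rho^*=G_\rho(c_{\rho-1}^*),\qquad R_i^*=G_i(0)\ \ (i>\rho),\qquad c_i^*=\min\{R_i^*,\theta_{i+1}\}\ \ (i\ge\rho).$$

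*Locality.* Note that $G_h=Q_h$ does not depend on $u_h$. Apart from its own gains, a user $i<\rho$ needs only the gains within the block upstream of it, and a user $i>\rho$ only those downstream. User $\rho$ needs both. All of these are visible by (11).

*Admissibility.* For $i<\rho$, (12) is immediate. For $i>\rho$ we have $c_{i-1}^*\le\theta_i$, so $R_i^*=G_i(c_{i-1}^*)$ for all $i\ge\rho$. This gives (12) for these users. The silent users satisfy (12) because $P_i,Q_i\ge0$.

*Optimality.* Let $(R_i,c_i)$ be admissible and put $\delta_i=(c_i^*-c_i)^+$, so $\delta_0=0$. For $i<\rho$,
$$R_i\le Q_i(c_{i-1})\le R_i^*+\delta_{i-1},\qquad R_i\le P_i(c_{i-1})+c_i\le R_i^*+\delta_{i-1}-(c_i^*-c_i).$$
Hence $R_i\le R_i^*+\delta_{i-1}-\delta_i$.

For $i\ge\rho$ put $\eta_i=(c_i-\theta_{i+1})^+$, so $\eta_h=0$. By (12), $R_i-\eta_i\le G_i(c_{i-1})$. The right side equals $R_i^*-\eta_{i-1}$ if $i>\rho$, and is at most $R_\rho^*+\delta_{\rho-1}$ if $i=\rho$. When we sum over the block, all the $\delta$ and $\eta$ terms cancel. ∎

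### C. Proof of Theorem 2

*Achievability.* Extend the network to all integers. Extend a chain by users with zero gains, and a cyclic chain periodically. A chain with $K\le h$ fits in one block, so Lemma 4 gives $\alpha^*(h)=1$.

Let $K>h$. For each residue $\sigma$ modulo $h+1$, silence the users congruent to $\sigma$ and apply Lemma 4 to the blocks between them. Average the resulting $h+1$ admissible tuples. The average is admissible and is computed locally.

In this average, each user takes each of the $h$ positions in a block once and is silent once. In the cyclic case, its pair therefore depends only on its index modulo $K$, and so defines a strategy on the original network. Summing over users counts each block of $h$ consecutive users once, with weight $1/(h+1)$. Every user lies in $h$ such blocks. By Lemma 4, the nominal sum-rate is at least $\frac h{h+1}\sum_i|f_i|$ for every feasible $f$.

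*Converse.* Let $K>h$. Set $u_1=\dots=u_h=n$ and all other cross gains to zero. In *state $[s,t]$*, users $s,\dots,t$ have direct gain $n$ and the others have direct gain zero.

Suppose that $s\equiv j\equiv t\pmod2$ and $s\le j\le t$, and put $r=(t-s+2)/2$. In state $[s,t]$ we have $C_{\rm sum}\ge rn$. The users that are on, other than $j$, form $r-1$ adjacent pairs. Applying (2) to each pair gives
$$R_j\ge n-(1-\alpha)rn-O(1). \tag{13}$$

Choose $s\in\{1,2\}$ and $t\in\{h,h+1\}$ with the parity of $\rho$, and let $s'$ and $t'$ be the other two choices. Apply (13) to user $\rho$ in state $[s,t]$ and to user $\rho+1$ in state $[s',t']$. The two values of $r$ add up to $h+1$.

By (11), $\mathsf T_\rho$ does not see $a_{h+1}$ and $\mathsf T_{\rho+1}$ does not see $a_1$. Both bounds therefore hold in state $[s,t']$, where (2) gives
$$2n-(1-\alpha)(h+1)n\le R_\rho+R_{\rho+1}+O(1)\le n+O(1).$$
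Thus $\alpha\le h/(h+1)$.

*Scheduling.* We have shown that a chain is independent exactly when it has at most $h$ users. Silencing the $h+1$ residue classes in turn is therefore an optimal MIG schedule for a chain with $K>h$. The same holds for a cyclic chain when $h+1$ divides $K$.

In a cyclic chain with $K>h$, an independent set omits at least one of every $h+1$ consecutive users. So MIG scheduling achieves at most $1-\lceil K/(h+1)\rceil/K$. This is less than $h/(h+1)$ unless $h+1$ divides $K$. ∎

## VI. CONCLUSIONS

With two hops of information, the normalized sum-capacity of a tree with one-way interference is determined by its degrees and is achieved by scheduling. Two-way interference at leaves can call for silencing individual signal levels instead of whole users. On long chains and cyclic chains, the loss with $h$ hops is exactly $1/(h+1)$.

We have not determined $\alpha^*(2)$ for the last two three-user networks, (l) and (o) in [1], which remain between $2/3$ and $4/5$. Both contain a triangle in the conflict graph, and our inner bound does not provide the alignment at several receivers that they can require. Trees with interior two-way edges, and general trees with $h\ge3$, also remain open.

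## APPENDIX A
## PROOF OF LEMMA 1

Fix a code of blocklength $N$ with rates $(R_j)$. In the Gaussian model, for a random vector $U\in\mathbb C^N$ of finite power and independent standard noise $Z$, define
$$\Phi_U(y)=\frac1NI(U;U+2^{y/2}Z),\qquad\psi_U(y)=\frac{2^{-y}}N\,\mathbb E\big\|U-\mathbb E[U\mid U+2^{y/2}Z]\big\|^2.$$
The I-MMSE relation [8] states, for complex signals and in nats, that the derivative of $I(U;\sqrt\gamma\,U+Z)$ in $\gamma$ is the minimum mean-square error of estimating $U$ from $\sqrt\gamma\,U+Z$. Hence $\Phi_U'=-\psi_U$.

In the deterministic model, for integer $y\ge0$, let $N\Phi_U(y)$ be the entropy of the levels of $U$ above height $y$. Interpolate linearly and put $\psi_U=-\Phi_U'$. Thus $N\psi_U$ is the conditional entropy of one level given the higher ones.

In both models, for independent $U$ and $V$,
$$0\le\psi_U\le1,\qquad\psi_{U+V}\ge\psi_U,\qquad\Phi_{U+V}\le\Phi_U+\Phi_V. \tag{14}$$
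For the first bound, estimate $U$ by the observation itself, or use that a level carries at most $N$ bits. For the second, reveal $V$. The third is subadditivity of entropy in the deterministic model. In the Gaussian model it follows from $I(U,V;Y)\le I(U;Y|V)+I(V;Y|U)$.

Let $U_{ij}$ be the contribution of $\mathsf T_i$ to $Y_j$, and put $f_i(z)=\psi_{U_{ii}}(a_i-z)$ on $[0,a_i]$. Changing a gain only shifts the argument of $\psi$. Hence $\psi_{U_{ij}}(y)\ge f_i(n_{ij}-y)$ for almost every $y>0$.

Fix $j$, and let $U=U_{jj}$ and $V=\sum_{i\to j}U_{ij}$. By Fano's inequality, with $\epsilon_N\to0$, and by (14),
$$R_j-\epsilon_N\le\Phi_{U+V}(0)-\Phi_V(0)\le t+\Phi_U(t)+\Phi_V(t)-\Phi_V(0)$$
for every $t\ge0$. Since $U$ is a function of the message, $\Phi_U(0)\le R_j$. Therefore
$$\int_0^t(\psi_U+\psi_V)\le t+\epsilon_N.$$
By (14), $\psi_V\ge\max_{i\to j}\psi_{U_{ij}}$, so (1) holds up to $\epsilon_N$. Taking $t=0$ in the Fano bound also gives
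$$R_j-\epsilon_N\le\Phi_U(0)=|f_j|+\Phi_U(a_j)\le|f_j|+1.$$

Finally, pass to a subsequence of blocklengths along which each $f_i$ converges weakly in $L^2[0,a_i]$. The limits take values in $[0,1]$, and the integrals $|f_i|$ converge. The left side of (1) is convex and continuous in $L^2$, and hence weakly lower semicontinuous. The limit is the required profile. ∎

## APPENDIX B
## PROOF OF LEMMA 2

Reduce every nominal rate by a large constant and round down to a nonnegative integer. Omit layers whose rate becomes zero. Each receiver jointly decodes all layers of positive height, treating everything else as noise. It then decodes its own digit signal, if it has one.

By the multiple-access coding theorem [15], the first step succeeds if every nonempty set of these layers has total rate below its mutual information with $Y$, given the other layers. Let $V$ be the highest layer in the set, and let $t$ be its height. By the chain rule, this information is at least $I(V;Y')$, where $Y'$ is $Y$ with all other layers of positive height removed. In view of (3), it suffices to prove
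$$I(V;Y')\ge t-|U\cap[0,t]|-O(1). \tag{15}$$

In the deterministic model, $V$ is received without interference on the levels $[0,t]\setminus U$, which proves (15). In the second step, the receiver's own digit signal is received exactly.

In the Gaussian model, $Y'=V+J+Z'$. Here $Z'$ contains the noise, the layers of height at most zero and the signals on links of modulus below 1, so it has power $O(1)$. By condition 2, the remaining digit signals add up to
$$J=\gamma\sum_\ell2^{\ell-1}e_\ell,$$
where $\gamma\in\mathbb C$ and the $e_\ell$ are Gaussian integers of modulus $O(1)$. Put $y_\ell=2\ell+\log|\gamma|^2$. The indices present form $O(1)$ runs of consecutive integers, and each satisfies $[y_\ell,y_\ell+2]\subseteq U$.

Split $J=J_++J_0+J_-$ according to whether $y_\ell\ge t$, $0\le y_\ell<t$ or $y_\ell<0$. We bound the three parts in turn.

1) $J_-$ has power $O(1)$.
2) A run of $r$ digits takes $O(4^r)$ values, so $H(J_0)\le|U\cap[0,t]|+O(1)$.
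3) $J_+$ lies in a square lattice of spacing at least $2^{t/2-1}$, and $Y'-J_+$ has power $O(2^t)$. Round $Y'$ to that lattice. In lattice units, the error is a Gaussian integer with bounded second moment, and so has bounded entropy. Thus $H(J_+|Y')=O(1)$.

Since $V$ is independent of everything else, and has differential entropy $\mathsf h(V)=t-O(1)$,
$$\begin{aligned}I(V;Y')&\ge I(V;Y'|J_+,J_0)-H(J_0)-H(J_+|Y')\\&\ge\mathsf h(V)-\mathsf h(J_-+Z')-|U\cap[0,t]|-O(1).\end{aligned}$$
This proves (15).

In the second step, the receiver's own digit signal lies in a lattice of spacing at least $1/2$ and is observed in noise of power $O(1)$. The same rounding argument shows that its mutual information is at least $|A|-O(1)$.

It remains to fix codebooks that depend only on local views and work in all states. We use the standard net argument for compound channels [16]. Each signal is a scalar, computed from the view, times a normalized codeword with bounded symbols. The ensemble of that codeword is specified by its integer rate and its digit positions or bit levels. For each blocklength $N$, draw one codebook for each transmitter, signal index and specification.

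On a bounded set of states, only finitely many specifications occur, and the scalars multiplying the codewords at the receivers are bounded. By enlarging the initial constant, we keep all rates at least one bit below the bounds above. The information densities have uniformly bounded exponential moments near zero, so the expected error probability is at most $2^{-\beta N}$ for large $N$, with one $\beta>0$ for the whole set.

Changing the scalars by $1/N$ changes the output distribution by $O(N^{-1/2})$ in total variation. It thus suffices to control the error on a net with polynomially many points. In the deterministic model the set is finite, and no net is needed. By the union bound and the Borel–Cantelli lemma, almost every draw has vanishing error throughout the set. Countably many such sets cover all states, so one draw works for all of them. Each receiver knows the gains and codebooks of the adjacent transmitters, and can therefore use the optimal decoder. ∎
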